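# Apparent multifractality without a crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a time series whose moments obey multifractal scaling exactly, at every lag below the integral scale, although its paths are monofractal. Any log-infinitely divisible spectrum with typical exponent between 0 and 1 can be prescribed, over a range of positive orders that is optimal up to its endpoint. The increments are stationary and exponentially mixing, so the multiscaling is also what one measures on a single long record. A non-ergodic variant has the exact scale invariance of a cascade in all its finite-dimensional distributions. Moments, cumulants and histograms of increments therefore cannot, by themselves, establish that a signal is multifractal.

---

The roughness of a time series $x(t)$ is usually read from the moments of its increments $\delta_Tx=x(t+T)-x(t)$. With the integral scale as the unit of time, one speaks of *multiscaling* when
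$$m_q(T)\equiv\langle|\delta_Tx|^q\rangle=A_qT^{\zeta_q},\qquad 0<T\le1, \tag{1}$$
with a nonlinear $\zeta_q$. Cascade models obey a stronger relation between distributions [1,2]:
$$\delta_Tx\overset{d}{=}e^{\omega(u)}\,\delta_1x,\qquad u=\log(1/T)\ge0. \tag{2}$$
Here $\omega$ is a Lévy process, independent of $\delta_1x$, with $\langle e^{q\omega(u)}\rangle=e^{-u\zeta_q}$. The standard example in finance is the multifractal random walk (MRW) [2], for which
$$\zeta_q=\left(\tfrac12+\lambda^2\right)q-\tfrac12\lambda^2q^2,\qquad 0<\lambda^2<\tfrac12. \tag{3}$$
Equation (1) has been proposed as the definition of a multifractal price [3]. It is commonly taken as evidence that the local Hölder exponent
$$h(t)=\liminf_{s\to t}\frac{\log|x(s)-x(t)|}{\log|s-t|}$$
takes a continuum of values. We call a path *monofractal* when $h(t)$ is the same at every $t$.

Bouchaud, Potters and Meyer [4] showed that such evidence can mislead. Their moments are sums of power laws, which resemble (1) during a long crossover, and they suggested using cumulants to detect this. Other models also give approximate multiscaling on a finite range of lags [5,6]. Heavy tails, or rare bursts of volatility, bend the exponents above a threshold order [7,8]. On the mathematical side, the multifractal formalism can fail for specially built functions [9], and (1) is known to bound the possible values of $h(t)$ [10]. Processes satisfying relations like (2) have been built from Lévy processes in logarithmic time [11,12], but their increments are in general not stationary.

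The closest work comes from turbulence, where multiscaling has been modelled by ensembles of Gaussian fields with a random structure function [13,14]. These ensembles are not ergodic. Ref. [15] lets the mixing parameter vary slowly in time and obtains the scaling in that approximation. To our knowledge, these works do not prove that the structure function of every member is realizable, or determine the regularity of the paths. We borrow from them the Gaussian ensemble, and from [14] the idea of matching quantiles scale by scale.

Here we show that apparent multiscaling needs no crossover at all. Let $\omega$ be any Lévy process whose exponent $\zeta_q$ is finite on a neighbourhood of $[q_-,q_+]$, where $-1<q_-<0<q_+$. Put $H=\zeta'_0$ and assume that
$$0<\zeta_q/q<1\qquad\text{for }q_-\le q\le q_+, \tag{4}$$
the ratio being $H$ at $q=0$. Whenever $0<H<1$, this holds on some interval around zero. We prove the following three statements.

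**(A)** *There is a continuous process $x$, with stationary and exponentially mixing increments, that satisfies (2) exactly for all $0<T\le1$. It satisfies (1) exactly, with $0<A_q<\infty$, for all $q\in[q_-,q_+]$.*

**(B)** *Almost surely, this process has $h(t)=H$ at every $t$. Moreover, for every integer $D\ge1$ and every $q>0$,*
$$\frac1{ND}\sum_{j=0}^{ND-1}\left|x\!\left(\tfrac{j+1}N\right)-x\!\left(\tfrac jN\right)\right|^q=N^{-qH+o(1)}\qquad(N\to\infty). \tag{5}$$

**(C)** *There is also a continuous process $x^\circ$, with stationary increments but not required to be ergodic, that satisfies (1) and (B), and for which*
$$\big(x^\circ(Tt)\big)_{0\le t\le1}\overset{d}{=}\big(e^{\omega(u)}x^\circ(t)\big)_{0\le t\le1}\qquad\text{for every }T\le1,$$
*with $\omega(u)$ independent of $x^\circ$.*

In [4], "monofractal" refers to the asymptotic linearity of the ensemble exponents, which (1) excludes by definition. Statement (B) gives the two pathwise versions of that notion: a single Hölder exponent, and linear exponents on every fixed record. The property in (C) is the stronger, distributional definition of a multifractal process [2,10].

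The range of positive orders cannot be improved, apart from its endpoint. Since $\zeta_q$ is concave and $H<1$, condition (4) only asks that $\zeta_{q_+}>0$ on the positive side. Conversely, stationary increments satisfy $m_q(T)\le C_q[m_q(1)+m_q(1-T)]$ for $q>0$, so (1) forces $\zeta_q\ge0$.

The model is a Gaussian process with a random variogram $v(T)$, the conditional variance of $\delta_Tx$. One would like to take $v(T)=e^{2\omega(u)}$, but this function is in general far too irregular to be a variogram. We therefore regularize $\omega$ *using only smaller scales*, which turns out to preserve (2).

Choose $b_-<a_-<q_-$ and $q_+<a_+<b_+$ so that (4) still holds on $[b_-,b_+]$. Then choose $h_1,h_2$ with
$$0<h_1<\zeta_{b_+}/b_+\le H\le\zeta_{b_-}/b_-<h_2<1.$$
Extend $\omega$ to a two-sided Lévy process and define, for all real $u$,
$$w(u)=\sup_{s\ge0}\,[\omega(u+s)+h_1s],\qquad z(u)=\inf_{s\ge0}\,[w(u+s)+h_2s],$$
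$$y(u)=\xi+\eta+\int_0^1z(u+\tau s)\,\chi(s)\,ds. \tag{6}$$
Here $\chi$ is a smooth probability density supported in $(0,1)$, and $\tau$ is a large constant. The variables $\xi$ and $\eta$ are independent of each other and of $\omega$. The density of $\xi$ is
$$\psi(\theta)\propto\left(e^{a_+\theta}+e^{a_-\theta}\right)^{-1}.$$
The variable $\eta$ is arbitrary subject to $\langle e^{a_\pm\eta}\rangle<\infty$, and may be zero. We call $y$ the *profile*. Below, $C$ and $c$ are positive constants that may depend on these choices.

Both $w$ and $z$ are finite, because $\omega(u)/u\to-H$ and $h_1<H<h_2$. The function $w(u)+h_1u$ is nonincreasing, and hence so is $z(u)+h_1u$. The function $z(u)+h_2u$ is nondecreasing. Thus $z$ is Lipschitz with slope in $[-h_2,-h_1]$, and
$$h_1\le-y'\le h_2,\qquad |y^{(j)}|\le C_j\tau^{1-j}\quad(j\ge2), \tag{7}$$
with deterministic constants $C_j$.

Now write
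$$y(u)=\omega(u)+\xi+B(u). \tag{8}$$
The term $B(u)$ is a fixed functional of $\eta$ and of the increments $(\omega(u+s)-\omega(u))_{s\ge0}$. Consequently, for every $u\ge0$,
$$\big(y(u+s)\big)_{s\ge0}\overset{d}{=}\big(\omega(u)+\tilde y(s)\big)_{s\ge0}, \tag{9}$$
where $\tilde y$ is an independent copy of $y$.

To control the moments, note that $|y(0)-\xi-\eta-z(0)|\le\tau$ and
$$\inf_{s\ge0}[\omega(s)+h_2s]\le z(0)\le\sup_{s\ge0}[\omega(s)+h_1s].$$
By the choice of $h_1$ and $h_2$, both $e^{b_+(\omega(s)+h_1s)}$ and $e^{b_-(\omega(s)+h_2s)}$ are supermartingales. The maximal inequality gives, for $\theta>0$,
$$P(z(0)>\theta)\le e^{-b_+\theta},\qquad P(z(0)<-\theta)\le e^{-|b_-|\theta}.$$
Therefore $\langle e^{a_\pm B(0)}\rangle<\infty$, and $\langle e^{qy(0)}\rangle<\infty$ on $[q_-,q_+]$. The $B(n)$ are identically distributed and integrable, so $B(n)/n\to0$ almost surely. As $y$ is Lipschitz, it follows that
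$$y(u)/u\to-H\qquad\text{almost surely as }u\to\infty. \tag{10}$$

The next step is to show that $v(T)=e^{2y(-\log T)}$ is a variogram. Call a $C^4$ function $y$ on the line *admissible* if
$$h_1/2\le-y'\le(1+h_2)/2,\qquad |y''|,\ |y'''|,\ |y''''|\le\varepsilon,$$
where $\varepsilon$ is fixed below. We use a criterion of Pólya type, in the spirit of [16], based on Wendland's function [17]
$$\varphi(r)=(1-|r|)_+^3\,(1+3|r|).$$
Its Fourier transform is $\hat\varphi(k)=48(2k+k\cos k-3\sin k)/k^5$. This is strictly positive, since $k-3\sin k/(2+\cos k)$ has derivative $(1-\cos k)^2/(2+\cos k)^2$.

Let $\mathcal D=T\,d/dT$ and $Q(r)=r(2-r)(3-r)(4-r)$. For admissible $y$,
$$m\equiv\tfrac1{24}Q(\mathcal D)v=\tfrac1{24}\left[Q(-2y')+O(\varepsilon)\right]v .$$
Since $-2y'$ stays in a compact subset of $(0,2)$, we can fix $\varepsilon$, depending only on $h_1$ and $h_2$, so that $cv\le m\le Cv$. We claim that
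$$v(T)=\int_0^\infty[1-\varphi(T/s)]\,m(s)\,\frac{ds}s. \tag{11}$$

Indeed, $1-\varphi(r)$ equals $6r^2-8r^3+3r^4$ for $r<1$ and equals $1$ for $r>1$. Both pieces are annihilated by $Q(\mathcal D)$. They join in a $C^2$ manner, and the third logarithmic derivative jumps by $-24$. Hence $Q(\mathcal D)(1-\varphi)=24\,\delta(\log r)$. The two sides of (11) therefore differ by a combination of $1,T^2,T^3,T^4$. Both sides are $O(T^{h_1}+T^{1+h_2})$ on $(0,\infty)$, so this combination vanishes.

Fourier inversion in (11) gives
$$v(T)=\int_{-\infty}^{\infty}(1-\cos kT)f(k)\,dk,\qquad f(k)=\frac1{2\pi}\int_0^\infty\hat\varphi(sk)\,m(s)\,ds>0.$$
Every admissible profile thus defines a centred Gaussian process $g$ with stationary increments, variogram $v$ and $g(0)=0$. Keeping only $s\in[T,2T]$ in the last integral, we also obtain
$$f(k)\ge c\,T\,v(T)\qquad\text{for }1\le|k|T\le2. \tag{12}$$

This process is monofractal as soon as its profile satisfies (10), that is, when $v(T)=T^{2H+o(1)}$. By Kolmogorov's criterion, $g$ is locally Hölder of every order below $H$. This gives $h(t)\ge H$ and the upper bound in (5).

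For the converse we use the classical block argument of Dvoretzky, Erdős and Kakutani [18]. By (12), for real $c_1,\dots,c_n$,
$$\operatorname{Var}\sum_{j=1}^nc_j\,\delta_Tg(t+jT)\ \ge\ c\,v(T)\int_1^2\Big|\sum_jc_je^{ijk}\Big|^2dk\ \ge\ c(n)\,v(T)\sum_jc_j^2 .$$
So $n$ consecutive increments have a joint density bounded by $C(n)v(T)^{-n/2}$. For $H'>H$, the probability that all of them are at most $T^{H'}$ in modulus is bounded by $T^{n(H'-H)+o(1)}$.

Take $n(H'-H)>3$ and $T=1/N$, and apply Borel–Cantelli to the $O(N)$ blocks in a bounded window. Almost surely, for all large $N$, every block of $n$ consecutive grid increments contains one that exceeds $N^{-H'}$. The block immediately to the right of any $t$ gives $h(t)\le H'$. Summing over disjoint blocks bounds the left side of (5) below by $cN^{-qH'}$. Letting $H'\downarrow H$ proves (B) for $g$.

We now fix $\tau$ so large that the profile (6) is admissible even with $\varepsilon/2$ in place of $\varepsilon$. Let $x^\circ$ be the process that, given this profile, is the corresponding $g$. Its law on $[0,1]$ depends only on $y(u)$ for $u\ge0$, so (9) gives its exact scale invariance. Its increments are $\delta_Tx^\circ\overset d=e^{y(u)}\mathcal N$, with $\mathcal N$ an independent standard Gaussian variable. This gives (1) with $A_q=\langle e^{qy(0)}\rangle\langle|\mathcal N|^q\rangle$, and proves (C).

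A path of $x^\circ$ samples only one profile, so its time averages do not reproduce (1). To obtain an ergodic process, we cut the time axis into epochs at the points of a Poisson process of rate $\rho\le1$. In each epoch we draw a new, independent profile. The increments of $x$ in that epoch are those of an independent Gaussian process with this profile, and the pieces are joined continuously.

An increment may now straddle several epochs, which would spoil the exact scaling. We compensate by drawing the profiles from a slightly different law, that of a function $\hat y$ which we now determine.

Let $y_0,y_1,\dots$ be independent copies of (6). Let $(U_0,\dots,U_n)$ be independent of them and uniform on the simplex. For $u\ge0$ define
$$Y_n(u)=\tfrac12\log\sum_{i=0}^ne^{2y_i(u-\log U_i)},\qquad F_n(u,\theta)=P(Y_n(u)\le\theta).$$
Write $F=F_0$, $p_n=\partial_\theta F_n$ and $p=p_0$. We will construct an admissible $\hat y$ whose distribution function at each $u\ge0$ is
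$$G(u,\theta)=e^{\rho T}\sum_{n\ge0}\frac{(-\rho T)^n}{n!}F_n(u,\theta),\qquad T=e^{-u}. \tag{13}$$

Let us first check that this choice restores (2). For families of finite signed measures indexed by $T\le1$, put
$$(\alpha\star\beta)_T=\int_0^T\alpha_s*\beta_{T-s}\,ds,$$
where $*$ is ordinary convolution. Let $\mu_T$ be the law of $e^{2y(u)}$, and let $\gamma_T$ be $e^{-\rho T}$ times the law of $e^{2\hat y(u)}$. Then $(\mu^{\star(n+1)})_T$ is $T^n/n!$ times the law of $e^{2Y_n(u)}$. Equation (13) therefore reads $\gamma=\sum_{n\ge0}(-\rho)^n\mu^{\star(n+1)}$, which implies
$$\mu=\gamma+\rho\,\gamma\star\mu. \tag{14}$$

Given the epochs and the profiles, $\delta_Tx$ is centred Gaussian. Let $\Phi_T$ be the law of its conditional variance. Conditioning on the first Poisson point in the interval shows that $\Phi$ also solves (14). Iterating the equation for $\Phi-\mu$ bounds its total variation by $2(\rho T)^n/n!$ for every $n$. Hence $\Phi=\mu$, and
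$$\delta_Tx\overset d=\delta_Tx^\circ\qquad\text{for all }0<T\le1. \tag{15}$$

It remains to show that the alternating series (13) is a distribution function, and that it is realized by an admissible profile. This rests on two estimates, whose constants do not depend on $u\ge0$, $\theta$, $n$ or $\rho$. Put $a=\max(a_+,|a_-|)$. The derivative of $\log\psi$ lies between $-a_+$ and $|a_-|$, and each higher derivative is bounded.

The first estimate is
$$F(1-F)\le C(1+u)\,p. \tag{16}$$
By (8), $y(u)$ is the sum of $\xi$ and of $\lceil u\rceil+1$ further independent terms $X_j$. These are $B(u)$ and the increments of $\omega$ over intervals of length at most one. They all satisfy $\langle e^{a_\pm X_j}\rangle\le C$.

The quantity $F(1-F)$ is the probability that $y(u)\le\theta$ while an independent copy exceeds $\theta$. Pass from the first sum to the second by replacing one term at a time, as in the Efron–Stein argument. On this event, some replacement carries the sum across $\theta$.

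Consider the replacement of $X_j$ by $X_j'$, and let $\Sigma$ be the sum of the other terms, excluding $\xi$. Since $\psi(\theta-s)\le\psi(\theta)(e^{a_+s}+e^{a_-s})$, the crossing probability is at most
$$\Big\langle\Big|\int_{X_j}^{X_j'}\psi(\theta-\Sigma-s)\,ds\Big|\Big\rangle\le C\langle\psi(\theta-\Sigma)\rangle .$$
The right side is at most $Cp$, because
$$p=\langle\psi(\theta-\Sigma-X_j)\rangle\ge\langle\psi(\theta-\Sigma)\rangle\langle e^{-a|X_j|}\rangle\ge c\,\langle\psi(\theta-\Sigma)\rangle .$$
The replacement of $\xi$ also contributes at most $Cp$, since its distribution function $K$ satisfies $K(1-K)\le C\psi$. Adding the contributions gives (16).

The second estimate concerns the partial derivatives $\partial^\alpha$ in $(u,\theta)$:
$$|\partial^\alpha F_n|\le C(n+1)^4p_n\quad(1\le|\alpha|\le5),\qquad p_n\le a(n+1)\min(F_n,1-F_n). \tag{17}$$
Let $\xi_i$ be the variable $\xi$ belonging to $y_i$. Condition on the differences $d_i=\xi_i-\xi_0$ and on all the randomness other than the $\xi_i$. Then $Y_n(u)=\xi_0+L(u)$ with $L$ fixed. By (7), each of the first five derivatives of the sum defining $Y_n$ is bounded by $C$ times that sum. The first five derivatives of $L$ are thus bounded independently of $n$.

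The conditional density of $\xi_0$ is $\psi_n(\theta)\propto\prod_i\psi(\theta+d_i)$, so $|\psi_n^{(j)}|\le C(n+1)^j\psi_n$ for $j\le4$. Let $K_n$ be its distribution function. Differentiating $F_n=\langle K_n(\theta-L(u))\rangle$ gives the first part of (17). Since $\log\psi_n$ is Lipschitz with constant $a(n+1)$, we have $\psi_n\le a(n+1)\min(K_n,1-K_n)$, which gives the second part.

Taking $n=0$ shows that $\log F$ and $\log(1-F)$ are $a$-Lipschitz in $\theta$, and that $\log p$ is Lipschitz in $\theta$.

We can now compare $F_n$ with $F$. Let $I$ be the index of the largest $U_i$, so that $U_I\ge1/(n+1)$. Each profile decreases with slope at most one, and therefore
$$y_I(u)-\log(n+1)\le Y_n(u)\le\max_iy_i(u)+\tfrac12\log(n+1).$$
It follows that $F_n\le(n+1)^aF$ and $1-F_n\le(n+1)^{a+1}(1-F)$. In particular, both $|F_n-F|$ and $\min(F_n,1-F_n)$ are at most $(n+1)^{a+1}\min(F,1-F)$. Combining this with (16) and (17) gives
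$$|\partial^\alpha(F_n-F)|\le C(n+1)^{a+6}(1+u)\,p\qquad(0\le|\alpha|\le5).$$

The coefficients in (13) sum to one, so $G-F$ is the same series with $F_n-F$ in place of $F_n$. Only the terms $n\ge1$ remain. Differentiating term by term, and using $(1+u)e^{-u}\le1$, we find
$$|\partial^\alpha(G-F)|\le C\rho\,(1+u)e^{-u}p\le C\rho\,p\qquad(0\le|\alpha|\le5). \tag{18}$$
For small $\rho$ this gives $\partial_\theta G\ge p/2$. It also shows that $G$ tends to $0$ and $1$ as $\theta\to\mp\infty$. So $G(u,\cdot)$ is indeed a distribution function.

Define $r(u,\theta)$ by matching quantiles:
$$G\big(u,\theta+r(u,\theta)\big)=F(u,\theta). \tag{19}$$
Since $\log p$ is Lipschitz in $\theta$, (18) gives $|r|\le C\rho$ for small $\rho$. The same bound holds for the derivatives of $r$ up to order four, by induction on the order.

To see this, apply $\partial^\alpha$ to (19):
$$(\partial_\theta G)(u,\theta+r)\,\partial^\alpha r=(\partial^\alpha F)(u,\theta)-(\partial^\alpha G)(u,\theta+r)+\cdots .$$
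The displayed difference is $O(\rho p)$, by (17), (18) and the bound on $r$. Each omitted term contains a derivative of $G$, which is $O(p)$, and at least one derivative of $r$ of lower order, which is $O(\rho)$. Dividing by $\partial_\theta G\ge cp$ completes the induction.

Finally, set
$$\hat y(u)=y(u)+r(u,y(u)),\qquad u\ge0 .$$
By (19), $\hat y(u)$ has distribution function $G(u,\cdot)$. By (7), the difference $\hat y-y$ and its first four derivatives are bounded by $C\rho$. Extend this difference to $u<0$ by its fourth-order Taylor polynomial at zero, multiplied by a fixed smooth cutoff. For a sufficiently small $\rho>0$, which we now fix, $\hat y$ is admissible and satisfies (10).

The process $x$ is now defined, and (15) gives (1) and (2). Its increments are stationary, because the Poisson points and the increments within each epoch are stationary.

Consider the increments before time $t$ and those after time $t+\ell$. The law of each family does not depend on the Poisson points in $(t,t+\ell)$. If there is at least one such point, the two families are independent. Their joint law is therefore within $e^{-\rho\ell}$ of the product law in total variation. This proves (A).

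A bounded window meets finitely many epochs, and every $t$ has a right neighbourhood inside one epoch. The Hölder bound and the block argument given for $g$ thus apply to $x$, which proves (B).

It may seem surprising that (1) and (5) hold for the same ergodic process. They correspond to two different orders of limits. The mixing argument shows that the average of $|\delta_Tx|^q$ over a record of length $D$ has variance at most $2(T+\rho^{-1})\,m_{2q}(T)/D$. For $0<2q\le q_+$, its relative variance is therefore at most
$$C\,D^{-1}\,T^{\zeta_{2q}-2\zeta_q}.$$
For the spectrum (3), a record of length $D$ thus displays the exponent $\zeta_q$ at all lags $T\gg D^{-1/(\lambda^2q^2)}$. Any given record reveals the monofractal behaviour (5) at small enough lags. But the lag at which this happens depends on the record, and goes to zero as the record grows.

For the spectrum (3), one can take any $q_+<2+1/\lambda^2$, whereas the moments of the MRW itself diverge from $q=1/\lambda^2$ onwards. Since $\zeta_2=1$, taking $q_+\ge2$ makes the returns over disjoint intervals within one integral scale exactly uncorrelated.

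One can also match whole distributions. The MRW is a Brownian motion run with an independent clock $M$ satisfying $M(T)\overset d=e^{2\omega(u)}M(1)$ [2]. The variable $M(1)$ has finite moments of all real orders below $1/(2\lambda^2)$ [19]. Choose $a_+<1/\lambda^2$ and $\eta=\frac12\log M(1)$ in (6). Then (8) and (15) give
$$\delta_Tx\overset d=R\;\delta_Tx_{\rm MRW}\qquad\text{for all }0<T\le1,$$
where $R\overset d=e^{y(0)-\eta}$ is an independent amplitude whose law does not depend on $T$. Our monofractal series and the truly multifractal series $R\,x_{\rm MRW}$ thus have the same histograms, moments and cumulants at every such lag.

Unlike the model of [4], ours is not a martingale, and for the spectrum (3) this is unavoidable. Suppose that a continuous martingale with stationary increments has $m_q(T)\le CT^{qh}$ for some $q>1$ and $h>1/2$, as (3) requires for $1<q<2$. Doob's inequality and Borel–Cantelli give $h(1)\ge h$ almost surely. If the paths are monofractal, then $h(t)\ge h$ everywhere.

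Fix $h'\in(1/2,h)$. The closed sets
$$E_n=\{t\in[0,1]:\ |x(s)-x(t)|\le n|s-t|^{h'}\text{ for all }s\in[0,1]\}$$
then cover $[0,1]$. Let $S$ be the support of the quadratic variation measure in $[0,1]$. If $S$ is not empty, Baire's theorem gives an open interval $J$ and an $n$ with $\emptyset\ne J\cap S\subset E_n$.

The martingale is constant on intervals that avoid $S$. So each dyadic increment of length $2^{-j}$ inside $J$ is at most $2n2^{-jh'}$, and the sum of their squares tends to zero. The quadratic variation on $J$ then vanishes, a contradiction. The martingale must therefore be constant.

To conclude, the apparent multifractality found in [4] as a transient effect can be exact and permanent. A mixing process with a single Hölder exponent can satisfy the cascade relation (2) at all lags below the integral scale, with any log-infinitely divisible spectrum obeying (4). Neither a wider range of lags nor the use of cumulants can then prove that the paths are multifractal. One needs an additional hypothesis, such as the martingale property, or statistics that involve several increments at once, such as the amplitude correlations of [20], which our model does not attempt to reproduce. We leave open whether the amplitude $R$ can be removed, so as to reproduce the increment distributions of the MRW itself.

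### References

1. B. Castaing, Y. Gagne, E. J. Hopfinger, Physica D **46**, 177 (1990).
2. E. Bacry, J. Delour, J.-F. Muzy, Phys. Rev. E **64**, 026103 (2001); E. Bacry, J.-F. Muzy, Commun. Math. Phys. **236**, 449 (2003).
3. B. Mandelbrot, A. Fisher, L. Calvet, Cowles Foundation Discussion Paper 1164 (1997); L. Calvet, A. Fisher, B. Mandelbrot, Discussion Paper 1165 (1997).
4. J.-P. Bouchaud, M. Potters, M. Meyer, Eur. Phys. J. B **13**, 595 (2000), arXiv:cond-mat/9906347.
5. B. LeBaron, Quantitative Finance **1**, 621 (2001).
6. A. Saichev, D. Sornette, arXiv:cond-mat/0602660.
7. M. Zamparo, arXiv:1511.04312.
8. A. Andreoli, F. Caravenna, P. Dai Pra, G. Posta, arXiv:1006.0155; P. Dai Pra, P. Pigato, arXiv:1403.7387.
9. S. Jaffard, SIAM J. Math. Anal. **28**, 944 (1997).
10. D. Grahovac, N. N. Leonenko, arXiv:1406.2920.
11. D. Veneziano, Fractals **7**, 59 (1999).
12. D. Grahovac, Chaos, Solitons & Fractals **134**, 109735 (2020), arXiv:2003.09159.
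13. M. Wilczek, New J. Phys. **18**, 125009 (2016); J. Friedrich, J. Peinke, A. Pumir, R. Grauer, arXiv:2105.03223.
14. M. Warnecke, L. Bentkamp, G. B. Apolinário, M. Wilczek, P. Johnson, arXiv:2509.19622.
15. J. Lübke, J. Friedrich, R. Grauer, arXiv:2208.01486.
16. T. Gneiting, Proc. Amer. Math. Soc. **128**, 1721 (2000).
17. H. Wendland, Adv. Comput. Math. **4**, 389 (1995).
18. A. Dvoretzky, P. Erdős, S. Kakutani, Proc. Fourth Berkeley Symposium, vol. II, 103 (1961).
19. R. Rhodes, V. Vargas, Probability Surveys **11**, 315 (2014).
20. A. Arneodo, J.-F. Muzy, D. Sornette, Eur. Phys. J. B **2**, 277 (1998).
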